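\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\ZA}{Z_{\rm ASM}}
\newcommand{\ZU}{Z_{\rm UASM}}
\newcommand{\ZO}{Z_{\rm OSASM}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Refined Cauchy and Littlewood identities by extraction of coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the refined Cauchy identity which expands the Izergin--Korepin determinant in Hall--Littlewood polynomials. It has two steps: {\bf 1.} A coefficient is extracted from a single term of the determinant, and {\bf 2.} A certain matrix is seen to be both triangular and symmetric. Nothing is assumed about Hall--Littlewood polynomials beyond their definition. The same method proves the other five identities stated by Betea and Wheeler for symmetry classes of alternating sign matrices, including the two which they left as conjectures.
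\end{abstract}

\maketitle

\section{Introduction}

The Cauchy and Littlewood identities evaluate infinite sums of symmetric polynomials as products \cite{mac}. In the Hall--Littlewood case, each partition in the sum is weighted according to the multiplicities of its positive parts. When parts equal to zero are counted too, the product gives way to a partition function of the six-vertex model. Betea and Wheeler \cite{bw} used this phenomenon to connect plane partitions with alternating sign matrices (ASMs), U-turn ASMs (UASMs) and off-diagonally symmetric ASMs (OSASMs). The central identity of their paper is its Theorem 2, due to Warnaar \cite{war} and based on work of Kirillov and Noumi \cite{kn}:
\begin{multline}
\label{asm}
\sum_{\lambda}
\prod_{i=0}^{\infty}\prod_{j=1}^{m_i(\lambda)}(1-t^j)\,
P_{\lambda}(x_1,\dots,x_n;t)P_{\lambda}(y_1,\dots,y_n;t)
\\
=\ZA:=
\frac{\prod_{i,j=1}^{n}(1-tx_iy_j)}{\Delta(x)\Delta(y)}
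\det\left[\frac{1-t}{(1-x_iy_j)(1-tx_iy_j)}\right]_{1\leq i,j\leq n}.
\end{multline}
Here $\Delta(x)=\prod_{i<j}(x_i-x_j)$, and $\ZA$ is the domain wall partition function \cite{kor,ize}.

Several proofs of \eqref{asm} are known. The shortest we know of is that of \cite{kn,war}, which is repeated in \cite{bw}. It applies Macdonald's difference operators to the Hall--Littlewood Cauchy identity, uses the eigenvalue equation for Macdonald polynomials on one side, and recognizes a sum of $2^n$ Cauchy determinants on the other. Lascoux \cite{las} also starts from the Cauchy identity, and uses Hecke algebra operators and interpolation. Betea, Wheeler and Zinn-Justin \cite{bwz} verify Korepin's conditions for the left hand side by means of branching and Pieri rules. Wheeler and Zinn-Justin \cite{wz} use the Yang--Baxter equation for a model of deformed bosons; this approach was extended to spin Hall--Littlewood functions by Petrov \cite{pet} and Gavrilova \cite{gav} (see also \cite{fg} for further identities of Littlewood type).

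Our purpose is to prove \eqref{asm} with none of these tools. We multiply $\ZA$ by $\prod_{i<j}(x_i-x_j)/(x_i-tx_j)$, expand the determinant, and take the coefficient of $x^{\lambda}$. The $n!$ terms of the determinant turn, one by one, into the $n!$ terms in the definition of $P_{\lambda}(y;t)$. The symmetry of $\ZA$ under $x\leftrightarrow y$ then finishes the proof. The Cauchy identity, the Cauchy determinant and the orthogonality of the $P_\lambda$ are not used.

A by-product is a rule for expanding any symmetric series in the $P_{\lambda}$. With it, Conjectures 1 and 2 of \cite{bw} (first proved in \cite{wz} and \cite{bwz}, respectively) each reduce to the computation of one residue. We also prove the three identities of \cite{bw} for Schur polynomials. For the two determinantal ones our argument is essentially that of \cite{bw}, while for the Pfaffian one we dispense with the minor summation formula.

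The identities are all known, and so are several ingredients of the proofs. The expansion rule is a form of the classical torus orthogonality of Hall--Littlewood polynomials \cite{mac}. Playing triangularity against symmetry is the device of Macdonald's proof of the ordinary Cauchy identity (Section 4, Chapter III of \cite{mac}). The residues in Sections \ref{sec:U} and \ref{sec:O} are versions of the standard recursions for six-vertex partition functions \cite{kor,tsu,kup}. Closest in technique is the work of Venkateswaran \cite{ven1}, who evaluates integrals of Hall--Littlewood polynomials term by term and one variable at a time; the last step in the proof of Theorem \ref{thm6} is the same computation as in her proof of orthogonality. What we have not seen elsewhere is the direct extraction of coefficients from the partition functions, and the cancellation \eqref{cancel} which makes it work.

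The plan is as follows. Section \ref{sec:A} contains the complete proof of \eqref{asm}, and Sections \ref{sec:U} and \ref{sec:O} treat UASMs and OSASMs. In each section the Schur identity comes first, followed by its Hall--Littlewood companion.

We write $\bar z=1/z$. When there are $n$ variables $x=(x_1,\dots,x_n)$, a partition is a sequence of integers $\lambda_1\geq\cdots\geq\lambda_n\geq0$. Its weight is $|\lambda|=\sum_i\lambda_i$, its conjugate is $\lambda'$, and $m_i(\lambda)$ counts its parts equal to $i$, for every $i\geq0$. The coefficient of $x^{\lambda}=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ in $F$ is denoted $[x^{\lambda}]F$. The right hand side of each identity below is an alternating power series in $x$ divided by $\Delta(x)$, hence a symmetric power series, and the identities are equalities of such series.

\section{The Cauchy identity and the domain wall determinant}
\label{sec:A}

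\subsection{Schur polynomials}

Put $k_i=\lambda_i-i+n$, so that $k_1>\cdots>k_n\geq0$ and $s_{\lambda}(x)=\det[x_i^{k_j}]/\Delta(x)$. The only monomial of $\det[x_i^{k_j}]$ with decreasing exponents is $x^k$. Hence, for a symmetric power series $F$,
\begin{align}
\label{schur-rule}
\text{the coefficient of $s_{\lambda}(x)$ in $F$ is}\quad [x^k]\,\Delta(x)F.
\end{align}

\subsection{Hall--Littlewood polynomials}

These are defined by
\begin{align}
\label{P}
P_{\lambda}(x;t)=\frac{1}{v_{\lambda}(t)}\sum_{\sigma\in S_n}
\sigma\left(x^{\lambda}\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\right),
\qquad
v_{\lambda}(t)=\prod_{i=0}^{\infty}\prod_{j=1}^{m_i(\lambda)}\frac{1-t^j}{1-t}.
\end{align}
The weight in \eqref{asm} is thus $w_{\lambda}:=(1-t)^nv_{\lambda}(t)$.

The sum in \eqref{P} is an alternating polynomial divided by $\Delta(x)$, so $P_{\lambda}$ is a symmetric polynomial, homogeneous of degree $|\lambda|$. The factor $v_\lambda(t)$ makes it monic: in the lexicographic order on monomials,
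\begin{align}
\label{monic}
P_{\lambda}(x;t)=x^{\lambda}+\text{lower terms}.
\end{align}
Indeed, when expanded in the ratios $x_j/x_i$ with $i<j$, the summand indexed by $\sigma$ has leading term $t^{{\rm inv}(\sigma)}\sigma(x^{\lambda})$, and $v_{\lambda}(t)$ is the sum of $t^{{\rm inv}(\sigma)}$ over the stabilizer of $\lambda$. In particular, the $P_{\lambda}$ form a basis of the symmetric polynomials.

\subsection{Extraction of coefficients}

In all our identities, the coefficient of a monomial in $x$ is rational in $t$ and $y$. We may therefore take $0<t<1$, and let the $y_j$ be generic points of the unit circle. Functions of $x$ are expanded as Laurent series in the region $1>|x_1|>\cdots>|x_n|>0$, where coefficients can be extracted one variable at a time, in any order. Define
\begin{align*}
\br{F}_{\lambda}=[x^{\lambda}]\,D(x)F(x),
\qquad
D(x)=\prod_{i<j}\frac{x_i-x_j}{x_i-tx_j}.
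\end{align*}
The series $D(x)$ is homogeneous of degree $0$ with leading term $1$. By \eqref{monic}, $\br{P_{\mu}}_{\lambda}$ equals $1$ if $\lambda=\mu$, and vanishes if $\lambda>\mu$ lexicographically or if $|\lambda|\neq|\mu|$.

\begin{lem}
\label{lem}
Let $f(z)$ be a rational function which vanishes at infinity and has no pole on the circle $|z|=r$. Suppose that its poles outside the circle are simple, and located at $\bar p_1,\dots,\bar p_s$. Then, in the Laurent expansion on this circle,
\begin{align*}
[z^a]f(z)=\sum_{l=1}^{s}c_l\,p_l^a\quad\text{for all } a\geq0,
\qquad\text{where}\quad c_l=(1-p_lz)f(z)\big|_{z=\bar p_l}.
\end{align*}
\end{lem}

\begin{proof}
The function $f(z)-\sum_l c_l/(1-p_lz)$ is holomorphic for $|z|\geq r$ and vanishes at infinity, so its expansion contains only negative powers of $z$.
\end{proof}

\subsection{The two Cauchy identities}

\begin{thm}[{\cite[Theorem 1]{bw}}]
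\label{thm1}
\begin{align*}
\sum_{\lambda}\prod_{i=1}^{n}(1-t^{\lambda_i-i+n+1})s_{\lambda}(x)s_{\lambda}(y)
=\frac{1}{\Delta(x)\Delta(y)}
\det\left[\frac{1-t}{(1-x_iy_j)(1-tx_iy_j)}\right]_{1\leq i,j\leq n}.
\end{align*}
\end{thm}

\begin{proof}
We have
\begin{align}
\label{series}
\frac{1-t}{(1-z)(1-tz)}=\sum_{a\geq0}(1-t^{a+1})z^a.
\end{align}
Row $i$ involves no $x$ variable except $x_i$, so the coefficient of $x^k$ in the determinant is $\det[(1-t^{k_i+1})y_j^{k_i}]$. Now apply \eqref{schur-rule}.
\end{proof}

\begin{thm}[{\cite{kn,war}, \cite[Theorem 2]{bw}}]
\label{thm2}
The identity \eqref{asm} holds; that is,
\begin{align*}
\ZA=\sum_{\lambda}w_{\lambda}P_{\lambda}(x;t)P_{\lambda}(y;t).
\end{align*}
\end{thm}

\begin{proof}
{\bf 1.} Expanding the determinant, with $\sigma$ acting on the $y$ variables, gives
\begin{align*}
D(x)\ZA=(1-t)^n\sum_{\sigma\in S_n}\sigma\left(\frac{T}{\Delta(y)}\right),
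\qquad
T=\prod_{i=1}^{n}\frac{1}{1-x_iy_i}\prod_{i<j}\frac{(1-tx_iy_j)(1-tx_jy_i)}{x_i-tx_j}.
\end{align*}
As a function of $x_1$, the product $T$ vanishes at infinity, and its only pole outside the circle on which $x_1$ lies is $x_1=\bar y_1$. At that point
\begin{align}
\label{cancel}
\frac{(1-tx_1y_j)(1-tx_jy_1)}{x_1-tx_j}\bigg|_{x_1=\bar y_1}=y_1-ty_j,
\end{align}
which is independent of $x_j$. By Lemma \ref{lem}, $[x_1^{\lambda_1}]T$ is therefore $y_1^{\lambda_1}\prod_{j>1}(y_1-ty_j)$ times the product $T$ in the remaining variables. By induction $[x^{\lambda}]T=y^{\lambda}\prod_{i<j}(y_i-ty_j)$, and comparison with \eqref{P} yields
\begin{align}
\label{coeff}
\br{\ZA}_{\lambda}=w_{\lambda}P_{\lambda}(y;t).
\end{align}

{\bf 2.} The series $\ZA$ is symmetric in $x$ and in $y$, and each of its monomials has equal degrees in $x$ and $y$. So we can write
\begin{align*}
\ZA=\sum_{|\mu|=|\nu|}C_{\mu\nu}P_{\mu}(x;t)P_{\nu}(y;t).
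\end{align*}
Fix the weight of the partitions, and order them lexicographically. The finite matrix $C$ is symmetric, because $\ZA$ is invariant under $x\leftrightarrow y$. Equation \eqref{coeff} says that $UC=W$, where $U_{\lambda\mu}=\br{P_{\mu}}_{\lambda}$ is unitriangular and $W={\rm diag}(w_{\lambda})$. Thus $C=U^{-1}W$ is triangular, with the same diagonal as $W$. Being also symmetric, it equals $W$.
\end{proof}

\subsection{Expansion in Hall--Littlewood polynomials}

Since $UC=W=C$ and $W$ is invertible, the proof also shows that $U$ is the identity matrix. We have recovered the Hall--Littlewood analogue of \eqref{schur-rule}.

\begin{cor}
\label{cor}
Every symmetric power series $F$ satisfies $F=\sum_{\lambda}\br{F}_{\lambda}P_{\lambda}(x;t)$.
\end{cor}

\section{The symplectic Cauchy identity and the U-turn determinant}
\label{sec:U}

\subsection{Symplectic characters and polynomials of type $BC_n$}

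With $k_i=\lambda_i-i+n$ as before, put
\begin{align*}
\Delta_C(y)=\prod_{i<j}(y_i-y_j)(1-\bar y_i\bar y_j)=\prod_{i<j}(y_i+\bar y_i-y_j-\bar y_j),
\qquad
sp_{\lambda}(y)=\frac{1}{\Delta_C(y)}\det\left[\frac{y_j^{k_i+1}-\bar y_j^{k_i+1}}{y_j-\bar y_j}\right].
\end{align*}
Let $H_n$ be the group of signed permutations, which acts by permuting and inverting the $y_j$. The Hall--Littlewood polynomials of type $BC_n$ used in \cite{bw} are defined, following \cite{ven2}, by
\begin{align}
\label{K}
v_{\lambda}(t)K_{\lambda}(y;t)=\sum_{\omega\in H_n}
\omega\left(\prod_{i=1}^{n}\frac{y_i^{\lambda_i}}{1-\bar y_i^2}
\prod_{i<j}\frac{(y_i-ty_j)(1-t\bar y_i\bar y_j)}{(y_i-y_j)(1-\bar y_i\bar y_j)}\right).
\end{align}
The entries of Tsuchiya's determinant \cite{tsu} are
\begin{align*}
E_{ij}=\frac{1-t}{(1-x_iy_j)(1-tx_iy_j)(1-x_i\bar y_j)(1-tx_i\bar y_j)}.
\end{align*}

\subsection{The two symplectic identities}

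\begin{thm}[{\cite[Theorem 3]{bw}}]
\label{thm3}
\begin{align*}
\sum_{\lambda}\prod_{i=1}^{n}(1-t^{\lambda_i-i+n+1})s_{\lambda}(x)sp_{\lambda}(y)
=\frac{\prod_{i=1}^{n}(1-tx_i^2)}{\Delta(x)\Delta_C(y)}\det[E_{ij}]_{1\leq i,j\leq n}.
\end{align*}
\end{thm}

\begin{proof}
Extract coefficients row by row as in Theorem \ref{thm1}, using
\[
(1-tx_i^2)E_{ij}
=\frac{1}{(1-x_iy_j)(1-x_i\bar y_j)}-\frac{t}{(1-tx_iy_j)(1-tx_i\bar y_j)}
=\sum_{a\geq0}(1-t^{a+1})\frac{y_j^{a+1}-\bar y_j^{a+1}}{y_j-\bar y_j}\,x_i^a.
\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Conjecture 1]{bw}, \cite{wz}}]
\label{thm4}
\begin{align*}
\sum_{\lambda}w_{\lambda}P_{\lambda}(x;t)K_{\lambda}(y;t)
=\ZU:=
\frac{\prod_{i,j=1}^{n}(1-tx_iy_j)(1-tx_i\bar y_j)}{\Delta(x)\Delta_C(y)\prod_{i<j}(1-tx_ix_j)}
\det[E_{ij}]_{1\leq i,j\leq n}.
\end{align*}
\end{thm}

\begin{proof}
By Corollary \ref{cor}, we must show that $\br{\ZU}_{\lambda}=(1-t)^nv_{\lambda}(t)K_{\lambda}(y;t)$. The factors of $D(x)\ZU$ which involve $x_1$ are contained in
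\begin{align*}
f(x_1)=\ZU\prod_{j>1}\frac{x_1-x_j}{x_1-tx_j}.
\end{align*}
This function is $O(x_1^{-2})$ at infinity, and is invariant under $H_n$. Its poles at $x_1=y_j^{\pm1}/t$ are cancelled by the prefactor of the determinant. It has no pole at $x_1=1/(tx_j)$ for $j>1$, since row $1$ of $E$ is there $t^2x_j^4$ times row $j$. The poles which enter Lemma \ref{lem} are thus the $2n$ points $x_1=y_j^{\pm1}$.

At $x_1=\bar y_1$ only the entry $E_{11}$ is singular. The factors $1-tx_j\bar y_1$ and $1-tx_1x_j$ cancel, and \eqref{cancel} gives
\begin{align*}
(1-x_1y_1)f(x_1)\big|_{x_1=\bar y_1}=(1-t)A(y)\,\ZU',
\qquad
A(y)=\frac{1}{1-\bar y_1^2}\prod_{j>1}\frac{(y_1-ty_j)(1-t\bar y_1\bar y_j)}{(y_1-y_j)(1-\bar y_1\bar y_j)},
\end{align*}
where $\ZU'$ is the partition function in $x_2,\dots,x_n$ and $y_2,\dots,y_n$. Both $A(y)$ and $\ZU'$ are invariant under the stabilizer $H_{n-1}$ of $y_1$, and the other poles are obtained by acting with $H_n$. Hence
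\begin{align*}
\br{\ZU}_{\lambda}=(1-t)\sum_{\omega\in H_n/H_{n-1}}
\omega\Big(y_1^{\lambda_1}A(y)\,\br{\ZU'}_{(\lambda_2,\dots,\lambda_n)}\Big).
\end{align*}
Summing first over $H_{n-1}$ in \eqref{K} shows that $(1-t)^nv_{\lambda}K_{\lambda}$ obeys the same recursion. Both quantities equal $1$ when $n=0$.
\end{proof}

\section{The Littlewood identity and the off-diagonal Pfaffian}
\label{sec:O}

\subsection{Even columns}

In this section there are $2n$ variables $x=(x_1,\dots,x_{2n})$, so partitions have $2n$ parts and $k_i=\lambda_i-i+2n$. The partition $\lambda'$ is even precisely when $\lambda_{2i-1}=\lambda_{2i}$ for all $i$, or equivalently when all $m_i(\lambda)$ are even. The entries of Kuperberg's Pfaffian \cite{kup} are
\begin{align*}
B_{ij}=\frac{(x_i-x_j)(1-t)}{(1-x_ix_j)(1-tx_ix_j)}.
\end{align*}

\subsection{The two Littlewood identities}

\begin{thm}[{\cite[Theorem 4]{bw}}]
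\label{thm5}
\begin{align*}
\sum_{\lambda'\ {\rm even}}\ \prod_{i=2,4,\dots,2n}(1-t^{\lambda_i-i+2n+1})s_{\lambda}(x)
=\frac{1}{\Delta(x)}\Pf[B_{ij}]_{1\leq i<j\leq2n}.
\end{align*}
\end{thm}

\begin{proof}
Let $i<j$, so that $k_i>k_j$. By \eqref{series}, the coefficient of $x_i^{k_i}x_j^{k_j}$ in $B_{ij}$ is $1-t^{k_j+1}$ if $k_i=k_j+1$, and zero otherwise. The condition $k_i=k_j+1$ means that $j=i+1$ and $\lambda_i=\lambda_j$. The only term of the Pfaffian which can contain $x^k$ is therefore $B_{12}B_{34}\cdots B_{2n-1,2n}$, and \eqref{schur-rule} gives the result.
\end{proof}

\begin{thm}[{\cite[Conjecture 2]{bw}, \cite{bwz}}]
\label{thm6}
\begin{align}
\label{osasm}
\sum_{\lambda'\ {\rm even}}\ \prod_{i=0}^{\infty}\ \prod_{j=2,4,\dots}^{m_i(\lambda)}(1-t^{j-1})P_{\lambda}(x;t)
=\ZO:=\prod_{i<j}\frac{1-tx_ix_j}{x_i-x_j}\,\Pf[B_{ij}]_{1\leq i<j\leq2n}.
\end{align}
\end{thm}

\begin{proof}
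We compute $\br{\ZO}_{\lambda}$. The function $f(x_1)=\ZO\prod_{j>1}(x_1-x_j)/(x_1-tx_j)$ is $O(x_1^{-1})$ at infinity and is symmetric in $x_2,\dots,x_{2n}$. The poles which enter Lemma \ref{lem} are $x_1=\bar x_l$ for $2\leq l\leq2n$. At $x_1=\bar x_2$ only $B_{12}$ is singular, and \eqref{cancel} applies with $x_2,x_j$ in place of $y_1,y_j$. The other poles follow by symmetry, and we obtain
\begin{align*}
[x_1^{\lambda_1}]f=(1-t)\sum_{l=2}^{2n}x_l^{\lambda_1}\,\frac{1-x_l^2}{1-tx_l^2}
\prod_{j\neq1,l}\frac{x_l-tx_j}{x_l-x_j}\ \ZO(x^{(l)}),
\end{align*}
where $x^{(l)}$ is $x$ with $x_1$ and $x_l$ omitted. After multiplication by $D(x_2,\dots,x_{2n})$, the term indexed by $l$ becomes
\begin{align*}
\left\{(1-t)\,x_l^{\lambda_1}\,\frac{1-x_l^2}{1-tx_l^2}\prod_{1<j<l}\frac{tx_j-x_l}{x_j-tx_l}\right\}
D(x^{(l)})\,\ZO(x^{(l)}).
\end{align*}
The factor in braces is a power series in $x_l$, beginning with $(1-t)t^{l-2}x_l^{\lambda_1}$. As $\lambda_l\leq\lambda_1$, its coefficient of $x_l^{\lambda_l}$ is $(1-t)t^{l-2}$ if $\lambda_l=\lambda_1$, and zero otherwise. Let $m$ be the multiplicity of $\lambda_1$ in $\lambda$. Summing over $2\leq l\leq m$ gives
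\begin{align}
\label{rec}
\br{\ZO}_{\lambda}=(1-t^{m-1})\,\br{\ZO'}_{(\lambda_3,\dots,\lambda_{2n})},
\end{align}
where $\ZO'$ is the partition function in $2n-2$ variables. On iterating \eqref{rec}, a part of multiplicity $m$ contributes $(1-t^{m-1})(1-t^{m-3})\cdots$. This product ends with $1-t$ if $m$ is even, and with $1-t^0=0$ if $m$ is odd. Corollary \ref{cor} completes the proof.
\end{proof}

\subsection{An additional parameter}

The works \cite{war,bwz,wz} treat deformations of \eqref{asm} and \eqref{osasm} by a parameter $u$. These require little more.

\begin{prop}
\label{prop}
In the matrix entries of \eqref{asm} and \eqref{osasm}, replace the numerator factor $1-t$ by $1-ut+(u-1)tz$, where $z=x_iy_j$ and $z=x_ix_j$ respectively. The identities remain true, provided that each factor $1-t^a$ coming from $m_0(\lambda)$ is replaced by $1-ut^a$.
\end{prop}

\begin{proof}
The series \eqref{series} becomes $\sum_{a\geq0}(1-ut^{a+1})z^a$. The proofs of Theorems \ref{thm1} and \ref{thm5} then show that the constant terms of the right hand sides are $\prod_{j=1}^{n}(1-ut^j)$ and $\prod_{j=1}^{n}(1-ut^{2j-1})$. This settles $\lambda=0$.

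Let $\lambda_1\geq1$, and let $f(x_1)$ be either right hand side multiplied by $\prod_{j>1}(x_1-x_j)/(x_1-tx_j)$. Now $f$ is only bounded at infinity, but subtracting $f(\infty)$ does not change $[x_1^{\lambda_1}]f$, so Lemma \ref{lem} still applies. At the relevant poles $z=1$, and the new numerator equals $1-t$. Thus \eqref{rec} is unchanged, while for the determinant \eqref{cancel} gives
\begin{align*}
\br{\ZA}_{\lambda}=(1-t)\sum_{l=1}^{n}y_l^{\lambda_1}\prod_{j\neq l}\frac{y_l-ty_j}{y_l-y_j}\,
\br{\ZA^{(l)}}_{(\lambda_2,\dots,\lambda_n)},
\end{align*}
where $\ZA^{(l)}$ omits $x_1$ and $y_l$. These recursions remove the positive parts of $\lambda$, and their coefficients do not involve $u$. So $u$ enters only through the constant term in $m_0(\lambda)$ variables, and comparison with the case $u=1$ proves the claim.
\end{proof}

\section{Discussion}

We close with three remarks on the scope of the method.

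{\bf 1.} We never used the fact that $\ZA$, $\ZU$ and $\ZO$ are partition functions. The generating series for plane partitions in \cite{bw}, and the identities there for rectangular and odd-sized domains, are restatements or specializations of Theorems \ref{thm1}--\ref{thm6}.

{\bf 2.} The usual order of deduction is reversed. The orthogonality of the $P_\lambda$ (Corollary \ref{cor}) comes out as a consequence of \eqref{asm}, and so does the ordinary Cauchy identity (Proposition \ref{prop} at $u=0$, combined with Cauchy's determinant).

{\bf 3.} The difference operator proof has the merit of extending to Macdonald polynomials \cite{war}. Ours relies on the explicit sum \eqref{P}, and we make no claim at that level. It would be interesting to know whether an analogue of \eqref{cancel} gives equally short proofs of the spin Hall--Littlewood identities of \cite{pet,gav,fg}.

\end{document}
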